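\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Mres}{Main Result}
\newtheorem*{Fact}{Fact}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\title[Domino tilings of polygons]{Counting domino tilings of polygons\\ in time nearly linear in the perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A \emph{board} is a finite, edge-connected set of squares of the square grid, and a \emph{tiling} of it is a partition into dominoes. How long does it take to count the tilings of a board? How long does it take to find, at every location, the probability that a random tiling shows a given pattern there?

For the rectangle \cite{Kas,TF} and the Aztec diamond \cite{EKLP} there are product formulas. For a general board one falls back on Kasteleyn's determinant, which has a row for every black square. With $n$ squares, nested dissection evaluates it in $O(n^{3/2})$ arithmetic operations \cite{LRT,Wil}. If matrices are multiplied with exponent $\omega>2$, this becomes $O(n^{\omega/2})$ \cite{Yus}. Curticapean and Wang \cite{CW} have recently shown that counting perfect matchings of general planar graphs is as hard as computing determinants, so any further gain should come from the grid itself.

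A board of perimeter $L$ may have area of order $L^2$, and then these methods cost $L^\omega$. Even visiting every square, or writing down an $L\times L$ matrix, costs $L^2$. Yet Pak, Sheffer and Tassy \cite{PST} can decide whether a board without holes has a tiling in time nearly linear in $L$. We show that, for polygons, the tilings can be counted in nearly linear time as well.

The \emph{outline} of a board is the set of unit edges between its squares and the other squares, and $L$ is the number of these edges. A \emph{side} is a horizontal segment, a vertical segment, or a staircase, that is, a monotone path whose unit edges are alternately horizontal and vertical. A board \emph{has $k$ sides} if its outline is the union of $k$ sides that meet only at their ends. Rectangles and Aztec diamonds have $O(1)$ sides, and so does any fixed shape made by cutting and gluing them. A \emph{hole} is a bounded component of the union of the closed squares outside the board.

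An \emph{operation} is an arithmetic operation or a comparison on rational numbers. We also take one square root, of a perfect square. The symbol $\Ot$ hides powers of $\log L$.

\begin{Mres}
Consider a board with perimeter $L$ and $k$ sides, all of whose holes have even area. There are deterministic algorithms that find
\begin{enumerate}
\item[(a)] the number of its tilings, in $\Ot(k^2L)$ operations;
\item[(b)] if there is a tiling, the probabilities of a fixed pattern of dominoes at all locations, in a total of $\Ot(kL^2)$ operations.
\end{enumerate}
If holes of odd area are allowed, the bounds are $\Ot(k^3L)$ and $\Ot(k^3L^2)$.
\end{Mres}

For dilations of a fixed polygon, the cost in (a) is about the square root of the area. The cost in (b) is, up to logarithms, the number of probabilities to be written down.

The proof has four parts.
\begin{enumerate}
\item Replace Kasteleyn's determinant by one indexed by squares along the outline.
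\item Multiply the new matrix by a vector without writing the matrix down.
\item Change basis along each side, so that the matrix falls into $O(k)\times O(k)$ Hankel blocks.
\item Deduce a recurrence that carries the inverse Kasteleyn matrix from the outline into the interior.
\end{enumerate}
The first part is a variant of the capacitance matrix method \cite{BDGG}, and a relative of the lattice path determinants of \cite{GV}. The second follows the fast stencil computations of \cite{Ahm}. Once the third is done, classical algorithms \cite{BA,Morf} evaluate the determinant. As far as we know, the third part is new. It handles straight sides, staircases and holes together. The fourth uses a technique of Helfgott \cite{Hel}, who showed that in the Aztec diamond an entry of the inverse changes by a single product when both of its squares move by one step. We shall have $O(k)$ products.

\section{The Kasteleyn matrix and the outline}

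\subsection{Coordinates}

Color the square $(x,y)$ black if $x+y$ is even, and white otherwise. Give the \emph{label} $(i,j)\in\Z^2$ to the black square $(i-j,i+j)$ and also to the white square just above it. The black square labeled $a$ then has the white neighbors $a$ (above), $a-(1,0)$ (left), $a-(0,1)$ (right) and $a-(1,1)$ (below). Write $z^{(i,j)}=s^it^j$ and
\[
P=1+s+t-st .
\]
For $a,b\in\Z^2$, let $K(a,b)$ be the coefficient of $z^{a-b}$ in $P$. Let $\Gamma(b,a)$ be the coefficient of $z^{b-a}$ in the power series $1/P\in\Z[[s,t]]$. Then $\Gamma K=I$, and $\Gamma$ is unitriangular when labels are ordered by $i+j$. We write $M[X,Y]$ for the submatrix of $M$ with rows $X$ and columns $Y$.

Let $A$ and $B$ be the sets of labels of the black and the white squares of the board. We assume $|A|=|B|$, since otherwise there is no tiling.

\subsection{Which signs does a board with holes need?}

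From each hole, start at the upper left corner of a highest square. Draw a segment straight up until it next touches a square outside the board. That square belongs to the unbounded component or to a hole that reaches higher, and we call this component the \emph{parent} of the hole. The components thus form a rooted tree.

Keep the segment if the hole and its descendants have odd total area, and call the kept segments \emph{seams}. Let $N$ be the total length of the outline and the seams. Then $N\le (k+1)L$, and $N=L$ if all holes have even area. Two sides or seams can meet only at an end of one of them.

Let $(a_1,b_1),\dots,(a_h,b_h)$ be the pairs of labels of the dominoes that straddle a seam. These dominoes are horizontal, so $K(a_i,b_i)=1$. Let $K'$ be $K[A,B]$ with these $h$ entries changed to $-1$.

\begin{Lem}\label{lem:kas}
The board has $|\det K'|$ tilings.
\end{Lem}

\begin{proof}
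This is Kasteleyn's argument \cite{Kas}. The nonzero terms of the determinant correspond to tilings. It suffices to compare the signs of two tilings that differ along a single cycle, say of length $2n$.

The entries of $K$ have product $-1$ around every $2\times2$ block. If $\nu$ squares of the plane lie strictly inside the cycle, then Pick's theorem shows that their product around the cycle is $(-1)^{\nu+n-1}$. The two permutations differ by a cycle of length $n$. Hence the two terms of $\det K[A,B]$ have ratio $(-1)^\nu$. The board squares inside the cycle are matched to each other, so $\nu$ has the parity of the total area of the enclosed holes.

The cycle crosses a seam an odd number of times exactly when it separates the hole from its parent. The number of seams ending at a given hole has the parity of that hole's area. So the cycle crosses the seams $\nu$ times modulo $2$, and the two terms of $\det K'$ agree.
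\end{proof}

If there is a tiling, it follows from Jacobi's identity that a pattern of disjoint dominoes with black squares $A_0$ and white squares $B_0$ has probability
\begin{equation}\label{eq:ken}
\bigl|\det (K')^{-1}[B_0,A_0]\bigr|;
\end{equation}
see \cite{Ken}.

\subsection{Why does the outline suffice?}

Put
\[
W=A\cup\bigl(B+\{0,1\}^2\bigr),\qquad S_0=W\setminus A,\qquad T_0=W\setminus B .
\]
Thus $S_0$ labels the black squares outside the board that are adjacent to it. The white squares labeled by $T_0$ are outside the board and at most two steps away from it. Let $S$ be the list $S_0$ followed by $a_1,\dots,a_h$, and let $T$ be the list $T_0$ followed by $b_1,\dots,b_h$. We call their members \emph{sources} and \emph{sinks}. The two lists have the same length, which is $O(N)$. Define
\[
\Delta=\Gamma[T,S]-\tfrac12\begin{pmatrix}0&0\\0&I_h\end{pmatrix}.
\]

\begin{Prop}\label{prop:outline}
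The board has $2^h|\det\Delta|$ tilings. If this number is not zero, then for $a\in A$ and $b\in B$,
\begin{equation}\label{eq:inv}
(K')^{-1}(b,a)=\Gamma(b,a)-\Phi(b,a),\quad\text{where}\quad
\Phi(b,a)=\Gamma[b,S]\,\Delta^{-1}\,\Gamma[T,a].
\end{equation}
\end{Prop}

\begin{proof}
Consider the square matrix
\[
Y=\begin{pmatrix}K[W,B]&I[W,S_0]&I[W,(a_i)]\\ I[(b_i),B]&0&\frac12I_h\end{pmatrix}.
\]
Eliminating the last block and expanding along the columns $S_0$ gives $\det Y=\pm2^{-h}\det K'$.

Now multiply the first block row of $Y$ on the left by $\Gamma[W,W]$, which has determinant $1$. For $b\in B$, all nonzero entries in column $b$ of $K$ lie in rows of $W$. So the first block row becomes $\bigl(I[W,B]\ \ \Gamma[W,S]\bigr)$. Next, replace the $i$th row of the second block row by row $b_i$ of the first, minus that $i$th row. Up to the order of its rows, the result is
\[
\begin{pmatrix}I&\Gamma[B,S]\\0&\Delta\end{pmatrix}.
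\]
Hence $\det Y=\pm\det\Delta$, and Lemma \ref{lem:kas} gives the first claim.

For the second, solve $Y\binom{x}{y}=e_a$, where $x$ is indexed by $B$, $y$ is indexed by $S$, and $e_a$ is the unit vector at $a\in W$. The first elimination shows that $K'x=e_a$. The row operations turn the system into $x+\Gamma[B,S]y=\Gamma[B,a]$ and $\Delta y=\Gamma[T,a]$. This is \eqref{eq:inv}.
\end{proof}

\subsection{How are the sources and sinks arranged?}

Each side or seam has a shortest color-preserving translation along it. In labels, this is $\pm d$, where $d=(1,-1)$ for a horizontal segment, $d=(1,1)$ for a vertical segment, and $d=(1,0)$ or $(0,1)$ for a staircase. We call these four vectors $d$ the \emph{directions}.

Divide the sources into \emph{classes}. One class is $S_0$. Each seam gives two more, namely its $a_i$ on the left and its $a_i$ on the right. Divide the sinks in the same way. A \emph{run} is a progression $v,v+d,\dots,v+(n-1)d$ inside one class, where $d$ is a direction and $4$ divides $n$.

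\begin{Lem}\label{lem:runs}
Each of the lists $S$ and $T$ can be divided into $O(k)$ runs and $O(k)$ single members in such a way that runs of different directions are more than $10$ apart in the maximum norm on labels.
\end{Lem}

\begin{proof}
Let $\rho$ be a large absolute constant. Call a square \emph{special} if it lies within distance $10\rho$ of an end of a side or seam. There are $O(k)$ special squares.

Every side or seam stays within distance $1$ of a line, and the lines of two different directions form an angle of at least $45$ degrees. Suppose that two sides or seams of different directions passed within $\rho$ of a square that is not special. Their lines would meet within $3(\rho+1)$ of it. Both paths would traverse the disc of radius $9\rho$ about the square, and they would cross inside it, away from all ends. This is impossible.

Every source or sink is within distance $3$ of a side or seam. If it is not special, it therefore has a well-defined direction $d$, shared by all sides and seams within distance $\rho$. For large $\rho$, two such members with different directions are more than $10$ apart.

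Within distance $\rho-2$ of such a member $v$, translation by $\pm d$ carries each side and seam along itself. The board stays on the same hand of a side, since no other edge of the outline meets the side there. So the board, too, is invariant under this translation near $v$, and $v\pm d$ belong to the class of $v$. If they are not special, they again have direction $d$.

The members that are not special thus fall into maximal progressions, each of which is followed by a special square. There are $O(k)$ of these progressions. Remove at most three members from each to make its length divisible by $4$.
\end{proof}

The seams, the lists and this division can all be read off the outline in $\Ot(kN)$ steps.

\subsection{How fast can we multiply by $\Delta$?}

We use the standard fact that polynomials of degree $n$ can be multiplied, and power series divided to order $n$, in $\Ot(n)$ operations. If $p$, $q$ and $r_0,\dots,r_{m-1}$ are polynomials of bounded degree, then
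\begin{equation}\label{eq:horner}
\sum_{j=0}^{m-1}r_j\,p^jq^{m-1-j}
\end{equation}
can be expanded in $\Ot(m)$ operations. Indeed, its two halves are sums of the same kind, multiplied by a power of $q$ and by a power of $p$.

\begin{Lem}\label{lem:mult}
The product of $\Gamma[T,S]$, or of its transpose, with a vector can be found in $\Ot(kN)$ operations. This remains true if a bounded number of labels within distance $O(L)$ of the board are added to $S$ and $T$.
\end{Lem}

\begin{proof}
After a translation, all labels lie in a box $[0,2^e)^2$ with $2^e=O(L)$. Given $\sigma$ supported on the sources, we want the values of $f=\Gamma\sigma$ at the sinks. The function $f$ vanishes below the box and to its left, and
\begin{equation}\label{eq:march}
f(i,j)=\sigma(i,j)-f(i-1,j)-f(i,j-1)+f(i-1,j-1).
\end{equation}

We describe a procedure for a dyadic box of side $\ell$. It receives $f$ on the row just below the box and on the column just to its left, including their common corner. It returns $f$ on the top row and the right column of the box. If $\ell=1$, use \eqref{eq:march}. If $\ell>1$ and the box contains a source or a sink, call the procedure on the southwest, southeast, northwest and northeast quarters, in this order. Every sink is eventually reached in this way.

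Otherwise, move the origin to the lower left point of the box, and let $F(s,t)$ be the generating polynomial of $f$ on the box. By \eqref{eq:march},
\[
PF\equiv\alpha(s)+\sum_{j<\ell}\beta_jt^j\pmod{s^\ell,\,t^\ell},
\]
where $\alpha$ and the $\beta_j$ are found from the received values in $O(\ell)$ operations. With $r=(s-1)/(s+1)$ we have $P=(1+s)(1-tr)$. So the top row of $F$ is
\[
\frac1{1+s}\Bigl(\alpha\,r^{\ell-1}+\sum_{j<\ell}\beta_j\,r^{\ell-1-j}\Bigr)\pmod{s^\ell}.
\]
After denominators are cleared, the sum has the form \eqref{eq:horner}, so this costs $\Ot(\ell)$. The right column is found by exchanging $s$ and $t$.

By Lemma \ref{lem:runs}, only $O(k+N/\ell)$ boxes of side $\ell$ are visited. Summing over $\ell$ gives $\Ot(kL+N)$. For the transpose, replace every label by its negative.
\end{proof}

\section{An algebraic problem}

We must now evaluate $\det\Delta$ without writing down $\Delta$. The block between two parallel runs is a Toeplitz matrix, but the block between runs of different directions is not. The remedy is to find one operator that acts as a shift along all four directions.

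For a Laurent polynomial $f$ in $s$ and $t$, let $\Lambda(f)$ be the constant term of $f/P$, with $1/P$ expanded as before. Then
\begin{equation}\label{eq:Lambda}
\Gamma(b,a)=\Lambda(z^az^{-b}),\qquad \Lambda(Pf)=\text{the constant term of }f .
\end{equation}
We therefore represent a source $a$ by $z^a$ and a sink $b$ by $z^{-b}$. A run of direction $d$ becomes a fixed monomial times $1,u,u^2,\dots$, where $u=z^d$.

The operator we want is multiplication by
\[
c=\frac{(s+t)^2}{st}.
\]
On the curve $P=0$, it is a rational function $p(u)/q(u)$ of each of the four monomials $u$. More precisely,
\begin{equation}\label{eq:pq}
p(u)-c\,q(u)=P\,Q
\end{equation}
in each line of the following table, as one checks by expanding.
\[
\begin{array}{c|c|c|c|c|c}
u&p&q&Q&\delta&R\\ \hline
s/t&(u+1)^2&u&0&2&1\\
st&(u-1)^2&u&1-s-t-st&2&1\\
s&(u^2+1)^2&u^3-u&1+s+s^2(1-s)/t&4&16\\
t&(u^2+1)^2&u^3-u&1+t+t^2(1-t)/s&4&16
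\end{array}
\]
Here $\delta=\deg p$, and $R$ is the product of the values of $q$ at the roots of $p$, with multiplicity. (Functions that agree in this way along a curve are known as \emph{invariants} in the enumeration of quadrant walks \cite{BBR}.)

\begin{Lem}\label{lem:basis}
The polynomials
\[
u^\alpha p^jq^{m-1-j}\qquad(0\le\alpha<\delta,\ 0\le j<m)
\]
form a basis of the polynomials in $u$ of degree less than $\delta m$. Their matrix of coefficients has determinant $\pm R^{m(m-1)/2}$. This matrix and its transpose can be applied to a vector in $\Ot(m)$ operations.
\end{Lem}

\begin{proof}
Since $p$ is monic, the polynomials $1,u,\dots,u^{\delta-1}$ and $p,up,\dots,u^{\delta(m-1)-1}p$ form a basis of determinant $\pm1$. In this basis our matrix is block triangular. The polynomials with $j\ge1$ are $p$ times the family for $m-1$. Those with $j=0$ contribute the matrix of multiplication by $q^{m-1}$ on $\Q[u]/(p)$, whose determinant is $R^{m-1}$. Induction on $m$ gives the determinant.

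Applying the matrix means expanding a sum \eqref{eq:horner}. Once the powers of $p$ and $q$ are known, that algorithm is linear in its input. So it can be transposed at the same cost \cite{BLS}.
\end{proof}

Make this change of basis on every run of sources and on every run of sinks. For a fixed run and a fixed $\alpha$, call the $m$ new basis elements, in order of increasing $j$, a \emph{chain}. Each single member of Lemma \ref{lem:runs} is a chain of length one. There are $O(k)$ chains, and we list them one after another. In the new bases $\Delta$ becomes
\[
H=E_T\,\Delta\,E_S,
\]
where $E_T$ and $E_S$ are block diagonal and have known determinants, which are powers of $2$ up to sign.

\begin{Prop}\label{prop:hankel}
The block of $H$ between any chain of sinks and any chain of sources is a Hankel matrix.
\end{Prop}

\begin{proof}
There is nothing to prove if one of the chains has length one. Otherwise write them as
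\[
e_j=z^{-b_0}u^\alpha p^jq^{m-1-j},\qquad e'_l=z^{a_0}u'^{\,\alpha'}p'^{\,l}q'^{\,m'-1-l},
\]
where primes refer to the run of sources. For $j\le m-2$ and $l\le m'-2$ we have
\begin{equation}\label{eq:diff}
e_{j+1}e'_l-e_je'_{l+1}=(pq'-qp')\,f,
\end{equation}
where
\[
f=z^{a_0-b_0}u^\alpha u'^{\,\alpha'}p^jq^{m-2-j}p'^{\,l}q'^{\,m'-2-l}.
\]
Note that $f$ is a combination of monomials $z^{a-b}$ with $a$ and $b$ in the two runs.

Suppose that the runs have the same direction. The entries of $\Delta$ between them depend only on $a-b$. This includes the terms $-\frac12$, because $a_i-b_i$ is constant on a class. So the entries of $H$ are the values of one linear functional at the products $e_je'_l$. Since $p=p'$ and $q=q'$, the right side of \eqref{eq:diff} is zero.

Suppose that the directions differ. Then no term $-\frac12$ occurs, since all seams are vertical, and the entries are $\Lambda(e_je'_l)$. By \eqref{eq:pq},
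\[
pq'-qp'=P\,(Qq'-qQ').
\]
By \eqref{eq:Lambda}, applying $\Lambda$ to \eqref{eq:diff} gives the constant term of $(Qq'-qQ')f$. All exponents in $Qq'-qQ'$ are at most $6$ in absolute value, while the two runs are more than $10$ apart. So the constant term is zero.
\end{proof}

Matrices of this kind can be handled by the algorithm of Morf \cite{Morf} and of Bitmead and Anderson \cite{BA}. Let $Z$ be the matrix with ones just below the diagonal and zeros elsewhere. A \emph{generator of length $\gamma$} for an $n\times n$ matrix $M$ is a pair of $n\times\gamma$ matrices $U,V$ with $M-ZMZ^{\mathsf T}=UV^{\mathsf T}$. We need the following, for which see also \cite[Chapters 4 and 5]{Pan}.

\begin{Fact}
Let rational $n\times n$ matrices be given by generators of length $\gamma$.
\begin{enumerate}
\item[(i)] Such a matrix, or its transpose, can be applied to a vector in $\Ot(\gamma n)$ operations.
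\item[(ii)] A generator of length $O(\gamma)$ for the product of two such matrices can be found in $\Ot(\gamma^2n)$ operations.
\item[(iii)] In $\Ot(\gamma^2n)$ operations, one either finds that a leading principal minor of such a matrix vanishes, or obtains its determinant and a generator of length $O(\gamma)$ for its inverse.
\end{enumerate}
\end{Fact}

\begin{Prop}\label{prop:det}
We can compute $|\det\Delta|$ in $\Ot(k^2N)$ operations. If it is not zero, we can afterwards apply $H^{-1}$, $\Delta^{-1}$ or their transposes to any vector in $\Ot(kN)$ operations.
\end{Prop}

\begin{proof}
Let $M$ be $H$ with its columns in reverse order. By Proposition \ref{prop:hankel}, the matrix $M-ZMZ^{\mathsf T}$ vanishes outside $O(k)$ rows and $O(k)$ columns. So a generator of length $O(k)$ for $M$ is determined by $O(k)$ rows and columns of $H$. Each of these costs $\Ot(kN)$, by Lemmas \ref{lem:mult} and \ref{lem:basis}.

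Apply (ii) and (iii) to $M^{\mathsf T}M$. This matrix is positive semidefinite, so a leading principal minor vanishes only if $M$ is singular. Otherwise we obtain $(\det H)^2$, and from it $|\det\Delta|$. The last claim follows from (i), since $M^{-1}=(M^{\mathsf T}M)^{-1}M^{\mathsf T}$ and $\Delta^{-1}=E_SH^{-1}E_T$.
\end{proof}

This takes care of counting. It also gives any one value $\Phi(b,a)$ in $\Ot(kN)$ further operations. We can afford that near the outline, but not at every square. How do the values in the interior depend on each other?

Formula \eqref{eq:inv} defines $\Phi(b,a)$ for all $a,b\in\Z^2$. Take a second pair of variables $z'=(s',t')$. Regard $\Phi$ as a linear functional on Laurent polynomials in $s,t,s',t'$ by setting $\Phi(z^az'^{-b})=\Phi(b,a)$. Call a label \emph{remote} if it is more than $10$ away from all sources and sinks.

\begin{Lem}\label{lem:rank}
There are $O(k)$ pairs of functions $\varphi_r,\psi_r$ on $\Z^2$ such that, for all remote $a$ and $b$,
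\begin{gather*}
\Phi\bigl(P(z)\,z^az'^{-b}\bigr)=\Phi\bigl(P(z')\,z^az'^{-b}\bigr)=0,\\
\Phi\bigl((c(z')-c(z))\,z^az'^{-b}\bigr)=\sum_r\varphi_r(b)\psi_r(a).
\end{gather*}
They can be tabulated on a box of side $O(L)$ around the board in $\Ot(k^2N+kL^2)$ operations.
\end{Lem}

\begin{proof}
For a Laurent polynomial $f$, let $x(f)$ be the column vector of the numbers $\Lambda(ef)$, where $e$ ranges over the new basis of the sinks. Let $y(f)$ be the row vector of the numbers $\Lambda(fe')$, where $e'$ ranges over the new basis of the sources. Then
\[
\Phi\bigl(f(z)g(z')\bigr)=y(g)\,H^{-1}x(f).
\]
For remote $a$ and $b$ we have $x(Pz^a)=0$ and $y(Pz^{-b})=0$ by \eqref{eq:Lambda}. This gives the first line.

Let $e_j,e_{j+1}$ be consecutive members of a chain of sinks. By \eqref{eq:pq}, the difference $e_{j+1}-ce_j$ is $PQ$ times a combination of monomials of the run. Hence $\Lambda\bigl((e_{j+1}-ce_j)z^a\bigr)=0$ for remote $a$. The same holds for chains of sources and remote $b$. So, writing $x=x(z^a)$ and $y=y(z^{-b})$, we find that the vectors
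\[
\xi=x(cz^a)-Z^{\mathsf T}x,\qquad \eta=y(cz^{-b})-yZ
\]
vanish except at the last members of chains. The left side of the second line equals
\[
\eta H^{-1}x-yH^{-1}\xi+yH^{-1}\bigl(HZ-Z^{\mathsf T}H\bigr)H^{-1}x .
\]
By Proposition \ref{prop:hankel}, the matrix $HZ-Z^{\mathsf T}H$ vanishes outside $O(k)$ rows and $O(k)$ columns. Each of the three terms is thus a sum of $O(k)$ products $\varphi(b)\psi(a)$.

Every factor $\varphi(b)$ has the form $y(z^{-b})v+y(cz^{-b})v'$, with vectors $v,v'$ that do not depend on $b$. Proposition \ref{prop:det} and its proof supply all these vectors in $\Ot(k^2N)$ operations. Now $y(z^{-b})v=\Gamma[b,S]E_Sv$, and \eqref{eq:march} tabulates this function of $b$ on the box in $O(N+L^2)$ operations. The function $y(cz^{-b})v'$ is a combination of three translates of such a function. The factors $\psi$ are tabulated in the same way, with the labels negated.
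\end{proof}

\begin{Lem}\label{lem:D}
There is a nonzero Laurent polynomial $D$ in two variables over $\Q$ such that $D(s/s',t/t')$ lies in the ideal generated by $P(z)$, $P(z')$ and $c(z')-c(z)$ in the ring of Laurent polynomials.
\end{Lem}

\begin{proof}
Suppose that $P(z')=0$ and that $c(z')$ is given. By \eqref{eq:pq}, each of $s'$ and $t'$ is then a root of a given monic quartic. So the common zeros of the three generators in $(\mathbb C^*)^4$ have finite fibers over the curve $P(z)=0$. They form a variety of dimension at most one, defined over $\Q$. Any two regular functions on it that are defined over $\Q$, such as $s/s'$ and $t/t'$, satisfy a nonzero polynomial relation over $\Q$. By the Nullstellensatz, a power of this relation lies in the ideal.
\end{proof}

The polynomial $D=\sum_vD_vz^v$ does not depend on the board, and neither does its expression in terms of the generators. We fix both once and for all. After dividing $D$ by one of its terms, we may assume that $D_0=1$ and that every other exponent $v$ in it is lexicographically negative.

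Multiply the expression for $D(s/s',t/t')$ by $z^az'^{-b}$, and apply $\Phi$. Suppose that $a$ and $b$ are farther than a suitable constant from the outline and the seams. Then all labels that arise are remote, and Lemma \ref{lem:rank} gives
\begin{equation}\label{eq:rec}
\Phi(b,a)=-\sum_{v\ne0}D_v\,\Phi(b+v,a+v)+\sum_{v,v'}\kappa_{v,v'}\sum_r\varphi_r(b+v)\psi_r(a+v'),
\end{equation}
with finitely many absolute constants $\kappa_{v,v'}$. We now have everything we need.

\begin{Thm}
Let a board have $k$ sides and perimeter $L$, and let $N$ be the total length of its outline and seams. Its tilings can be counted in $\Ot(k^2N)$ operations. If there is a tiling, then the probabilities of a fixed pattern at all locations can be found in $\Ot(kN^2)$ operations.
\end{Thm}

\begin{proof}
The first claim follows from Propositions \ref{prop:outline} and \ref{prop:det}.

For the second, by \eqref{eq:ken} and \eqref{eq:inv}, it is enough to find $\Phi(a+w,a)$ for all $a\in A$ and for a bounded set of differences $w$ that depends on the pattern. Fix $w$, and let $C$ be a constant that is large in terms of $w$ and $D$.

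There are $O(N)$ labels $a\in A$ within distance $C$ of the outline or of a seam. For each of them, compute $\Phi(a+w,a)$ from its definition, using Lemma \ref{lem:mult} and Proposition \ref{prop:det}. This costs $\Ot(kN^2)$ in all.

Go through the remaining $a\in A$ in lexicographic order. For such an $a$, recurrence \eqref{eq:rec} applies with $b=a+w$. The labels $a+v$ in its first sum belong to $A$ and precede $a$, so all its terms are known. Each of these $O(L^2)$ values costs $O(k)$ operations.

Since $k\le L\le N$, the preparations in Proposition \ref{prop:det} and Lemma \ref{lem:rank} also fit within $\Ot(kN^2)$.
\end{proof}

The Main Result follows, because $N=L$ when all holes have even area and $N\le(k+1)L$ in general.

\section{In perspective}

What have we gained? For a polygon, Proposition \ref{prop:hankel} expresses the number of tilings as a determinant with boundedly many Hankel blocks. It is specified by $O(L)$ numbers, where Kasteleyn's matrix needs about $L^2$. If all sides are straight, sine transforms suggest some such structure, and if all sides are staircases, lattice paths do. The function $c$ allows the two kinds of side to occur together. Since holes may be single squares, the same algorithm gives the exact correlation of any fixed number of monomers in a fixed polygonal shape in $\Ot(L)$ operations.

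Like the bounds quoted from \cite{LRT,Wil,Yus}, ours count arithmetic operations. The number of tilings can have about $L^2$ digits, so no algorithm could find it in nearly $L$ operations on bits.

There are two things that we have not done. First, the argument says nothing useful about an outline with about $L$ corners. This includes a digitized line whose slope is not one of our four, since \eqref{eq:pq} is available only for those four. Whether the tilings of every board can be counted in time nearly linear in its perimeter remains open. Second, we compute probabilities but do not produce a random tiling. Fixing the dominoes along a cut creates just such a rough outline, so a sampler of comparable speed will need a further idea.

\end{document}
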